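# A short proof that absorption is Jónsson absorption without blockers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barto and Kazda proved that a subuniverse $B$ of a finite idempotent algebra is absorbing if and only if it is Jónsson absorbing and the algebra has no $B$-blocker. We give a short proof that works directly with terms and uses no outside result except Ramsey's theorem. Its core is one explicit composition of terms, which splits a local absorption problem into two.

## 1. The theorem and what is new

Throughout, $\mathbf A$ is a finite idempotent algebra and $B$ is a subuniverse. "Term" means term operation, so every term is idempotent and preserves $B$. We write $\langle x_1,\dots,x_n\rangle$ for the subuniverse generated by $x_1,\dots,x_n$. It consists of the values $t(x_1,\dots,x_n)$ of the $n$-ary terms $t$. The following definitions are those of [1].

* $B$ **absorbs** $\mathbf A$ if some term maps into $B$ every tuple that has at most one entry outside $B$.
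* $B$ **Jónsson absorbs** $\mathbf A$ if there are ternary terms $d_0,\dots,d_\ell$, each satisfying $d_i(B,A,B)\subseteq B$, such that
$$d_0(x,y,z)=x,\qquad d_{i-1}(x,y,y)=d_i(x,x,y)\quad(1\le i\le \ell),\qquad d_\ell(x,y,z)=z.$$
* A **$B$-blocker** is a pair $(C,D)$ such that $D$ is a subuniverse meeting $B$, $\emptyset\ne C\subseteq D\setminus B$, and $D^n\setminus(D\setminus C)^n$ is a subuniverse of $\mathbf A^n$ for every $n$.

**Theorem** (Barto and Kazda [1, Theorem 2]). *$B$ absorbs $\mathbf A$ if and only if $B$ Jónsson absorbs $\mathbf A$ and $\mathbf A$ has no $B$-blocker.*

### Previous work

For finite idempotent algebras, the theorem generalizes the fact that a near unanimity term exists exactly when Jónsson terms and a cube term exist [4, 8]. Blockers were introduced by Marković, Maróti and McKenzie [7] to characterize cube terms, and were studied further in [5, 6]. Those results do not treat absorption by a prescribed subuniverse. Barto and Bulín [2] proved that Jónsson absorption implies absorption under the additional hypothesis that the algebra is finitely related.

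The only proof of the full theorem that I know is the one in [1]; I could not search the literature while writing. That proof translates non-absorption into the existence of "essential" relations and normalizes them by Ramsey's theorem. It symmetrizes them using paths in an auxiliary digraph and passes to a relation of infinite arity. It then extracts a blocker by a maximality argument, a fence argument and an induction on arity.

### What is new

The contribution is the proof. Its main new steps are the splitting lemma (Lemma 2) and the choice of a term to split with (Lemma 3). Together they reduce the theorem to the case of two elements on which some term acts as a semilattice operation. That case has a direct solution (Lemma 4).

The proof needs no essential relations, primitive positive definitions, connectivity lemmas or infinite powers. It also shows that the Jónsson hypothesis can be replaced by an easily tested local condition, which shortens the decidability proof of [1] (Section 4).

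Several ideas are borrowed, although everything is proved here. The Ramsey colouring in Lemma 1 and the idea of minimizing a two-generated subuniverse come from [1]. Lemma 4 uses the coordinatewise view of blockers from [7], and it enlarges sets by composing terms in the manner of Barto and Kozik [3].

We use **Ramsey's theorem** [9] in this form: for all $c,k\geq 1$ there is $N$ such that, whenever the two-element subsets of a set of size at least $N$ are coloured with $c$ colours, some $(k+1)$-element subset has all its pairs of the same colour.

## 2. Four lemmas

A **triple** is an element $(u,a,v)$ of $B\times A\times B$. Its **staircases** of length $n\geq 1$ are the tuples
$$(\underbrace{u,\dots,u}_{i-1},\,a,\,\underbrace{v,\dots,v}_{n-i}),\qquad 1\le i\le n.$$
The triple is **good** if, for some $n$, an $n$-ary term maps all these staircases into $B$. We call such a term a **witness**. A triple with no witness is **bad**. Every triple with $a\in B$ is good.

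**Lemma 1.** *If every triple is good, then $B$ absorbs $\mathbf A$.*

*Proof.* Fix a witness for each triple, and let $k$ bound their arities. Take $N$ from Ramsey's theorem for this $k$ and $|A|^3$ colours. We show by induction on $m$ that any $m$ tuples $\sigma_1,\dots,\sigma_m\in A^N$, each with at most one entry outside $B$, are mapped into $B$ by a single term. Since $A^N$ is finite, this proves the lemma.

If $m<N$, a projection works. Let $m\ge N$. By induction, for each $i$ there is a term $f_i$ with $f_i(\sigma_j)\in B$ for all $j\ne i$. Colour each pair $i<j$ by the triple
$$\bigl(f_i(\sigma_j),\ f_i(\sigma_i),\ f_j(\sigma_i)\bigr).$$
There are indices $i_1<\dots<i_{k+1}$ whose pairs all have the same colour $(u,a,v)$. Let $t$ be the witness for this triple, of arity $n\le k$.

The tuple $\bigl(f_{i_1}(\sigma_j),\dots,f_{i_n}(\sigma_j)\bigr)$ is a staircase of $(u,a,v)$ if $j\in\{i_1,\dots,i_n\}$, and it lies in $B^n$ otherwise. Hence $t(f_{i_1},\dots,f_{i_n})$ maps every $\sigma_j$ into $B$. ∎

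**Lemma 2 (splitting).** *Let $(u,a,v)$ be a triple and let $e$ be a ternary term with $e(u,a,v)\in B$. If both triples*
$$\lambda=\bigl(e(u,v,v),\ e(a,v,v),\ v\bigr),\qquad \rho=\bigl(u,\ e(u,u,a),\ e(u,u,v)\bigr)$$
*are good, then $(u,a,v)$ is good.*

*Proof.* Let $p$ be an $m$-ary witness for $\lambda$, and let $q$ be an $n$-ary witness for $\rho$. Define
$$T(x_1,\dots,x_m,y,z_1,\dots,z_n)=p(h_1,\dots,h_m),$$
where
$$h_i=q\bigl(e(x_i,y,z_1),\dots,e(x_i,y,z_n)\bigr).$$
Evaluate $T$ on a staircase of $(u,a,v)$. There are three cases, according to the position of $a$.

* *The position is among the $x$'s.* Then $y$ and all $z_j$ equal $v$, so $h_i=e(x_i,v,v)$. Thus $(h_1,\dots,h_m)$ is a staircase of $\lambda$.
* *The position is $y$.* Then every $h_i$ equals $e(u,a,v)\in B$.
* *The position is among the $z$'s.* Then $y$ and all $x_i$ equal $u$, so the arguments of $q$ form a staircase of $\rho$. Thus every $h_i$ lies in $B$.

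In each case $p(h_1,\dots,h_m)\in B$, so $T$ is a witness. ∎

The next lemma is our only use of Jónsson absorption.

**Lemma 3.** *Suppose $B$ Jónsson absorbs $\mathbf A$, and let $u,w\in A$ be distinct. Then there is a ternary term $e$ with*
$$e(B,A,B)\subseteq B,\qquad e(u,w,w)=w,\qquad \langle u,e(u,u,w)\rangle\subsetneq\langle u,w\rangle .$$

*Proof.* Let $S_i=\langle u,d_i(u,w,w)\rangle\subseteq\langle u,w\rangle$. Since $S_0=\{u\}$ and $w\in S_\ell$, there is $i$ with $w\in S_i\setminus S_{i-1}$. Choose a binary term $s$ with $w=s(u,d_i(u,w,w))$, and put
$$e(x,y,z)=s(x,d_i(x,y,z)).$$
The first two properties are immediate. The third holds because $e(u,u,w)=s(u,d_{i-1}(u,w,w))$ lies in $S_{i-1}$, which contains $u$ but not $w$. ∎

The last lemma is our only use of the absence of blockers.

**Lemma 4.** *Suppose $\mathbf A$ has no $B$-blocker. Let $a\in A$ and $b\in B$, and suppose a binary term $g$ satisfies $g(a,b)=g(b,a)=a$. Then $(b,a,b)$ is good.*

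*Proof.* Let $D=\langle a,b\rangle$. For a term $f$ and a set $X\subseteq D$, write
$$f_i[X]=f(D,\dots,D,X,D,\dots,D),$$
with $X$ in position $i$. Idempotence gives $X\subseteq f_i[X]\subseteq D$. Say that $f$ **frees** $X$ if $f_i[X]$ meets $B$ for every $i$. Choose a term $t$ that frees as many subsets of $D$ as possible, and let $n$ be its arity.

*Step 1: $t$ frees $\{a\}$.* Suppose not, and let $C$ be a maximal subset of $D$ that contains $a$ and is not freed by $t$. Then $C\cap B=\emptyset$, because $C\subseteq t_i[C]$ for all $i$.

Let $f$ be any term, of arity $m$, and form
$$t'=t\bigl(f(x_{11},\dots,x_{1m}),\dots,f(x_{n1},\dots,x_{nm})\bigr).$$
Since $f(D,\dots,D)=D$, we have $t'_{ij}[X]=t_i[f_j[X]]$. So $t'$ frees $X$ exactly when $t$ frees every $f_j[X]$. In particular, $t'$ frees every set that $t$ frees. By the choice of $t$, it cannot also free $C$. Hence $t$ does not free $f_j[C]$ for some $j$, and the maximality of $C$ gives $f_j[C]=C$.

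It follows that $f$ preserves each relation $D^k\setminus(D\setminus C)^k$: its $j$-th argument has an entry in $C$, so its value has an entry in $C$ at the same coordinate. As $f$ was arbitrary, $(C,D)$ is a $B$-blocker, a contradiction.

*Step 2: finding a witness.* Let $\varepsilon_i=(b,\dots,b,a,b,\dots,b)\in A^n$, with $a$ in position $i$, and let $R=\langle\varepsilon_1,\dots,\varepsilon_n\rangle$. We claim that $R$ contains every tuple of $D^n$ that has an entry $a$.

Applying $g$ repeatedly to the generators shows that, for each $j$,
$$\{a,b\}^{j-1}\times\{a\}\times\{a,b\}^{n-j}\subseteq R.$$
If all coordinates but one are fixed, the values of the remaining coordinate that give a tuple of $R$ form a subuniverse, by idempotence. We may therefore enlarge the factors $\{a,b\}$ to $D$ one at a time. This proves the claim.

By Step 1, there is an $n\times n$ matrix over $D$, with all diagonal entries $a$, whose rows $t$ maps into $B$. Its columns belong to $R$ by the claim. Applying $t$ coordinatewise to these $n$ columns gives an element of $R\cap B^n$. Write this element as $h(\varepsilon_1,\dots,\varepsilon_n)$ for a term $h$. Its $i$-th coordinate is $h(b,\dots,b,a,b,\dots,b)$, with $a$ in position $i$. So $h$ is a witness for $(b,a,b)$. ∎

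## 3. Proof of the theorem

**Necessity.** Let an $n$-ary term $t$ show that $B$ absorbs $\mathbf A$. Put $d_0=x$, $d_{n+1}=z$, and
$$d_i(x,y,z)=t(z,\dots,z,y,x,\dots,x)\qquad(1\le i\le n),$$
with $y$ in position $i$. These terms show that $B$ Jónsson absorbs $\mathbf A$.

Suppose $(C,D)$ is a $B$-blocker, and pick $c\in C$ and $b\in B\cap D$. The $n$ tuples $(b,\dots,b,c,b,\dots,b)$ lie in $D^n\setminus(D\setminus C)^n$. Applying $t$ to them gives a tuple in $B^n$, which has no entry in $C$. This is a contradiction.

**Sufficiency.** Suppose $B$ Jónsson absorbs $\mathbf A$ and there is no $B$-blocker. By Lemma 1, it is enough to show that every triple is good. Suppose not. Choose a bad triple $(u,a,v)$ with $|\langle u,v\rangle|$ least and, subject to that, with $|\langle u,a\rangle|$ least.

*Case 1: $u\ne v$.* Take $e$ from Lemma 3 with $w=v$. The triples of Lemma 2 are
$$\lambda=\bigl(v,\ e(a,v,v),\ v\bigr),\qquad \rho=\bigl(u,\ e(u,u,a),\ e(u,u,v)\bigr).$$
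In each of them, the two outer entries generate a proper subset of $\langle u,v\rangle$. Both are therefore good by minimality. By Lemma 2, $(u,a,v)$ is good, a contradiction.

*Case 2: $u=v$.* Call this element $b$. Since the triple is bad, $a\neq b$. Take $e$ from Lemma 3 with $w=a$. The triples of Lemma 2 are
$$\lambda=\bigl(b,\ e(a,b,b),\ b\bigr),\qquad \rho=\bigl(b,\ e(b,b,a),\ b\bigr).$$
Since $\langle b,e(b,b,a)\rangle\subsetneq\langle b,a\rangle$, the triple $\rho$ is good by minimality. So $\lambda$ is bad by Lemma 2. By minimality again, the inclusion $\langle b,e(a,b,b)\rangle\subseteq\langle b,a\rangle$ is an equality. Thus $a=r(b,e(a,b,b))$ for some binary term $r$.

Put $g(x,y)=r(y,e(x,y,y))$. Then
$$g(a,b)=a,\qquad g(b,a)=r(a,e(b,a,a))=r(a,a)=a.$$
By Lemma 4, $(b,a,b)$ is good. This contradiction completes the proof. ∎

## 4. A consequence for deciding absorption

Consider the following local condition.

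> **(L)** For every triple $(u,a,v)$ and every $w\in A\setminus\{u\}$, there is a ternary term $e$ with $e(u,a,v)\in B$, $e(u,w,w)=w$ and $\langle u,e(u,u,w)\rangle\subsetneq\langle u,w\rangle$.

**Corollary.** *$B$ absorbs $\mathbf A$ if and only if (L) holds and $\mathbf A$ has no $B$-blocker.*

*Proof.* Necessity follows from the theorem and Lemma 3. For sufficiency, Lemma 2 requires only $e(u,a,v)\in B$, so (L) can replace Lemma 3 in Section 3. ∎

Condition (L) can be tested in polynomial time from the operation tables. Indeed, as $e$ ranges over the ternary terms, the tuples
$$\bigl(e(u,a,v),\ e(u,w,w),\ e(u,u,w)\bigr)$$
form the subuniverse of $\mathbf A^3$ generated by $(u,u,u)$, $(a,w,u)$ and $(v,w,w)$.

The decision procedure of [1] tests for Jónsson absorption and for blockers. Its first test rests on a separate local-to-global theorem, proved in Section 4 of that paper. Testing (L) instead makes that theorem unnecessary for deciding absorption. The blocker test and the hardness reduction of [1] are unchanged.

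## References

Bibliographic details are given from memory. Only [9] is used in the proofs.

1. L. Barto and A. Kazda, *Deciding absorption*, Internat. J. Algebra Comput. 26 (2016); arXiv, December 2015.
2. L. Barto and J. Bulín, *Deciding absorption in relational structures*, Algebra Universalis 78 (2017).
3. L. Barto and M. Kozik, *Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem*, Log. Methods Comput. Sci. 8 (2012).
4. J. Berman, P. Idziak, P. Marković, R. McKenzie, M. Valeriote and R. Willard, *Varieties with few subalgebras of powers*, Trans. Amer. Math. Soc. 362 (2010).
5. A. Kazda and D. Zhuk, *Existence of cube terms in finite algebras*, Algebra Universalis 82 (2021).
6. K. Kearnes and Á. Szendrei, *Cube term blockers without finiteness*, Algebra Universalis 78 (2017).
7. P. Marković, M. Maróti and R. McKenzie, *Finitely related clones and algebras with cube terms*, Order 29 (2012).
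8. P. Marković and R. McKenzie, *Few subpowers, congruence distributivity and near-unanimity terms*, Algebra Universalis 58 (2008).
9. F. P. Ramsey, *On a problem of formal logic*, Proc. London Math. Soc. (2) 30 (1930).
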